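\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\def\pp{{\mathbb P}}
\def\cc{{\mathbb C}}
\def\II{{\rm II}}
\def\tr{{\rm tr}}
\def\hX{\widehat X}
\def\hZ{\widehat Z}
\def\cN{{\mathcal N}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}

\begin{document}
\begin{center}
{\Large\sc Cofactor substitutions in the generic determinant.\\ Hessian kernel and minimal codegree}
\footnotetext{Mathematics Subject Classification. Primary 14N05, 14J70; Secondary 14M12, 15A30.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\begin{abstract}
Let $Z\subset\pp^N$ be a nondegenerate variety of dimension $k$ whose dual is a hypersurface of degree $d$. Segre's inequality $d\geq 2(N+1)/(k+2)$ holds when this hypersurface has nonzero Hessian, and Zak conjectured that the condition on the Hessian is superfluous. We show that the conjecture fails for smooth varieties in every dimension $k\geq4$, and that it holds for all varieties when $k\leq2$. In its place we prove the unconditional bound $N+1\leq(k+3)\binom{d+c-2}{c}$, where $c=\lceil k/2\rceil$. For even $k$ this is optimal up to the factor $k+3$, and the least possible $d$ has order $N^{2/k}$, with or without smoothness.
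\end{abstract}

\section*{Introduction}

This paper is about how small the dual of a projective variety can be. Let $Z\subset\pp^N$ be irreducible and nondegenerate, of dimension $k$, and suppose that its dual variety is a hypersurface $V(f)$. The degree $d$ of $f$ is the {\em codegree} of $Z$. By a theorem of B. Segre \cite{Segre}, the Hessian matrix of $f$ has rank $k+2$ modulo $f$. Hence $f^{N-k-1}$ divides the Hessian determinant, and if the latter is nonzero one obtains
\begin{equation}\label{segre}
d\geq\frac{2(N+1)}{k+2}.
\end{equation}
The generic determinant attains this bound. Zak conjectured that nondegeneracy of $Z$ can replace the hypothesis on the Hessian, and that equality then characterizes the varieties of rank one elements in simple Jordan algebras. The conjecture is recorded in \cite[Example 6.4]{Tevelev}; see \cite{Zak} for the general study of the codegree.

For singular $Z$ the inequality can fail. This is visible on forms of Perazzo type, and Fu and Liu \cite{FuLiu} report a warning of Zak that vanishing Hessians are an obstacle. They need (\ref{segre}) for varieties of minimal rational tangents, and they observe that very few {\em smooth} varieties are known whose dual has vanishing Hessian. We know of no earlier smooth counterexample, and of no substitute for (\ref{segre}) of the right order. The elementary estimate $N-k+1\leq\deg Z\leq d(d-1)^k$ bounds $N$ by a polynomial of degree $k+1$ in $d$. Bounds on the secant order in terms of $d$, as in \cite[Proposition 3.1.4]{Abuaf}, carry additional hypotheses. Our subject is the problem without the Hessian hypothesis; we do not discuss the case of equality under that hypothesis.

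Our examples resemble a construction of Cunha, Ramos and Simis \cite{CuRaSi}. They alter the generic determinant until its Hessian vanishes, and use the cofactor identity and Segre's rank formula to show that the dual variety keeps its dimension. Their alterations remove variables. In Section~\ref{examples} we add variables instead, by substituting the cofactors of the last row into a generic form of degree $b$. The cofactor identity again pins down the dual variety, which is a smooth scroll. The number of variables now outgrows the degree, and both halves of Zak's conjecture fail, already for fourfolds. Duals of scrolls are a known source of vanishing Hessians \cite{CRS,GRS}; the point here is the numerical behavior of this particular family.

Section~\ref{kernel} shows that in even dimension nothing essentially worse can happen. We study the constant vectors killed by the Hessian matrix along a general linear space of projective dimension $j$. At a point of $V(f)$ they give nilpotent self-adjoint operators on a quadratic space of dimension $k+2$, and this excludes $2j>k$. The case $2j=k$ is more delicate. There we show that an abundance of such vectors would force $Z$ to be a scroll, on which Cramer's rule gives a contradiction. It follows that (\ref{segre}) holds for all curves and surfaces, and that in even dimension the minimal codegree has order $N^{2/k}$.

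Two matters are left undecided. We do not know whether (\ref{segre}) holds for all threefolds, and in odd dimension our upper and lower exponents differ by one.

The main statements are Theorem~\ref{counter}, Theorem~\ref{kernel_thm} and Theorem~\ref{main}. The ground field is $\cc$.

\section{Preliminaries}

We fix notation and recall the classical facts to be used. General references are \cite{Russo} and \cite{Tevelev}.

\subsection{Review of the dual variety}

Let $V$ be a vector space of dimension $n=N+1$, and let $f$ be an irreducible form of degree $d\geq2$ on $V$. Write $\hX\subset V$ for its zero set, $Z\subset\pp(V^*)$ for the dual variety, $\hZ$ for the cone over $Z$, and $k=\dim Z$. By reflexivity, every variety of codegree $d\geq2$ whose dual is a hypersurface arises in this way. We always assume that $Z$ is nondegenerate, which means that $\partial_vf\neq0$ for every nonzero $v\in V$.

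Let $D^if(y)$ be the $i$th derivative at $y$, a symmetric multilinear form. Put
$$H(y)=D^2f(y),\qquad S_v(y)=D^3f(y)(v,\cdot,\cdot).$$
Both are also regarded as maps $V\to V^*$.

Let $x\in\hX$ be general and set $\alpha=\nabla f(x)$. The tangent space $T=T_\alpha\hZ$ is $H(x)(T_x\hX)$. Euler's relation $H(x)x=(d-1)\alpha$ shows that $\ker H(x)\subset T_x\hX$, whence Segre's formula ${\rm rank}\,H(x)=k+2$. Thus
$$E=V/\ker H(x)$$
is a nondegenerate quadratic space of dimension $k+2$. We denote its bilinear form by $\langle\ ,\ \rangle$ and images in $E$ by a bar. The vector $\bar x$ is nonzero and isotropic, and $H(x)$ identifies $\bar x^\perp$ with $T$. The annihilator of $T$ is
$$\Pi=\ker H(x)\oplus\cc x .$$
By reflexivity $\Pi\subset\hX$, and $\nabla f$ is proportional to $\alpha$ along $\Pi$.

Each $\pi\in\Pi$ defines a second fundamental form $\II_\pi$ on $T$, which descends to $T/\cc\alpha$. Its value on $\beta'(0)$ is $\pi\cdot\beta''(0)$, for any curve $\beta(s)$ in $\hZ$ with $\beta(0)=\alpha$. Take $\beta(s)=\nabla f(x(s))$ with $x(s)\in\hX$. Under the identification $T=\bar x^\perp$ this gives
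\begin{equation}\label{II}
\II_x(\bar u,\bar u')=-\langle\bar u,\bar u'\rangle,\qquad
\II_\pi(\bar u,\bar u')=D^3f(x)(\pi,u,u')\quad(\pi\in\ker H(x))
\end{equation}
for $u,u'\in T_x\hX$.

\begin{Lemma}\label{nondeg}
If $z\in\Pi$ and $\nabla f(z)\neq0$, then $\II_z$ is nondegenerate on $T/\cc\alpha$.
\end{Lemma}
\demo
Over the smooth locus of $Z$, the conormal variety $\mathcal C\subset V\times Z$ is a vector bundle, with fiber $\Pi$ at $[\alpha]$. The differential of $\mathcal C\to V$ at $(z,[\alpha])$ has kernel $\ker\II_z$. Over the smooth locus of $\hX$, the same variety is the graph of the Gauss map. So this differential is injective.
\qed

\medskip

By a {\em $j$-plane}, $1\leq j\leq k$, we mean a vector subspace $P\subset V$ of dimension $j+1$. The pairs $(P,x)$ with $0\neq x\in\hX\cap P$ form an irreducible variety, so one may speak of a {\em general pair}. For such a pair, $P\to E$ is injective, and $\bar P$ is general among the subspaces of its dimension that contain $\bar x$. For general $P$, the form $f|_P$ is squarefree and the points $x$ giving general pairs are dense in $\hX\cap P$. Therefore:
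\begin{itemize}
\item[(R)] {\em A form of degree less than $d$ on a general $j$-plane $P$ is zero if it vanishes at the general points of $\hX\cap P$.}
\end{itemize}

\subsection{Vanishing Hessians}

Let $r$ be the generic rank of $H$, and put $K_y=\ker H(y)$ at the points where the rank is $r$. The rational map $y\mapsto K_y$ to a Grassmannian is defined in codimension one. So $K_x\subset\ker H(x)$ is also defined at a general point $x\in\hX$, and the spaces $K_y$ form a vector bundle near $x$. The identity of Gordan and Noether \cite{GN} reads
\begin{equation}\label{GN}
\nabla f(y+v)=\nabla f(y)\qquad(v\in K_y).
\end{equation}
To recall the reason, for general $y$ every $v\in K_y$ is the value of a vector field $\psi=(\nabla g)\circ\nabla f$, where $g$ is a polynomial relation among the partial derivatives. One has $H\psi=0$. Hence $\nabla f$, and with it $\psi$, is constant on the integral curves of $\psi$, which are therefore lines. The identity extends by continuity wherever $K_y$ is defined.

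\begin{Lemma}\label{nilpotent}
Let $x\in\hX$ be general and $v\in K_x$. There is an operator $N_v$ on $E$ with
$$\langle N_v\bar u,\bar u'\rangle=S_v(x)(u,u')\qquad(u,u'\in V).$$
The set $\cN_x=\{N_v\,|\,v\in K_x\}$ is a linear space of nilpotent self-adjoint operators killing $\bar x$.
\end{Lemma}
\demo
Take a local section $\psi$ of the bundle $(K_y)$ with $\psi(x)=v$, and let $A$ be its differential at $x$. Differentiating $\nabla f(y+\lambda\psi(y))=\nabla f(y)$ gives $H(x+\lambda v)(1+\lambda A)=H(x)$. For small $\lambda$ this means
$$H(x+\lambda v)=\sum_{i\geq0}(-\lambda)^iH(x)A^i .$$
Thus $S_v(x)=-H(x)A$. Since this form is symmetric, $A$ preserves $\ker H(x)$, and $-A$ induces $N_v$. The left side is a polynomial in $\lambda$, so $H(x)A^i=0$ for large $i$ and $N_v$ is nilpotent. Finally, $N_v$ is linear in $v$, and $S_v(x)x=(d-2)H(x)v=0$.
\qed

\section{Substitution of cofactors}\label{examples}

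Let $M$ be the generic $m\times(m+1)$ matrix and let $\Delta=(\Delta_0,\ldots,\Delta_m)$ be the vector of its signed maximal minors. These are the cofactors along the last row of the generic square matrix of size $m+1$, and the cofactor identity gives $M\Delta=0$. Let $c$ be the generic form of degree $b\geq1$ in $m+1$ variables. We consider
$$f_{m,b}=c(\Delta_0,\ldots,\Delta_m),$$
a form of degree $mb+1$ in the entries of $M$ and the coefficients of $c$. For $b=1$ it is the generic determinant.

\subsection{The dual variety}

Let $Z(m,b)$ and $Z'(m,b)$ be the projective bundles of one-dimensional quotients of
$$\cE=\cO(1)^{\oplus m}\oplus\cO(b)$$
over $\pp^m$ and $\pp^{m+1}$ respectively. The complete tautological linear system embeds each of them as a smooth nondegenerate variety, since all summands of $\cE$ are very ample.

\begin{Theorem}\label{counter}
With this notation:
\begin{enumerate}
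\item[{\rm(a)}] $Z(m,b)$ has dimension $2m$ and $N+1=m(m+1)+\binom{m+b}{m}$. The form $f_{m,b}$ is irreducible and defines the dual variety, so the codegree is $mb+1$.
\item[{\rm(b)}] $Z'(m,b)$ has dimension $2m+1$ and $N+1=m(m+2)+\binom{m+1+b}{m+1}$. For $b\geq2$ its dual is a hypersurface of degree at most $(b-1)(mb+2)$.
\item[{\rm(c)}] In every dimension $k\geq4$ there are smooth nondegenerate varieties, dual to hypersurfaces, for which $d/N$ is arbitrarily small. In particular they violate {\rm(\ref{segre})}.
\item[{\rm(d)}] The smooth fourfold $Z(2,8)\subset\pp^{50}$ gives equality in {\rm(\ref{segre})}, and it is not the variety of rank one elements of a simple Jordan algebra. The fourfold $Z(2,9)\subset\pp^{60}$ violates {\rm(\ref{segre})}.
\end{enumerate}
\end{Theorem}
\demo
The values of $k$ and $N$ are clear. A hyperplane is a section $s$ of $\cE$, and locally the hyperplane section has equation $\sum\lambda_is_i=0$, with $\lambda_i$ the fiber coordinates. It is singular if and only if $s$ has a zero at which $ds$ is not surjective. Write $s=(M,c)$, where the rows of $M$ are $m$ linear forms and $c$ has degree $b$.

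(a) The rank of $\cE$ exceeds the dimension of the base, so the condition is just that $s$ have a zero. If $M$ has rank $m$, the only common zero of its rows is $\Delta$, and the condition reads $c(\Delta)=0$. If the rank is smaller, then $\Delta=0$, and the rows vanish on a line, which meets $V(c)$. Thus the dual variety is the zero set of $f_{m,b}$. Since a dual variety is irreducible, $f_{m,b}$ is a power of an irreducible form. It is linear in $c$, hence irreducible.

(b) Now $M$ has size $m\times(m+2)$. If it has rank $m$, its rows cut out a line, and the condition is that the discriminant of the restriction of $c$ to this line vanish. This discriminant has degree $2(b-1)$ in $c$. As an ${\rm SL}_2$-invariant of weight $b(b-1)$, it is a form of degree $b(b-1)$ in the Pl\"ucker coordinates of the line, which are the maximal minors of $M$. We get a nonzero form of degree $(b-1)(mb+2)$ that defines the dual variety where $M$ has rank $m$. The remaining locus has codimension three.

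(c) Fix $m\geq2$ and let $b$ grow. In (a), $d$ is linear in $b$ and $N$ has order $b^m$. In (b), $d$ is at most quadratic in $b$ and $N$ has order $b^{m+1}$.

(d) For $b=8$ one has $d(k+2)=17\cdot6=2\cdot51$. For $b=9$ one has $19\cdot6<2\cdot61$. The four-dimensional varieties of rank one elements are the quadric in $\pp^5$, the Segre variety in $\pp^8$ and the Veronese variety in $\pp^{14}$.
\qed

\begin{Remark}\rm
The secant order is at least $(N+1)/(k+1)$, which exceeds $d$ in these examples when $m\geq2$ and $b$ is large. So smoothness alone does not allow one to bound the order by the codegree; compare \cite[Section 3.1]{Abuaf}.
\end{Remark}

\subsection{Polar behavior}

The derivatives of $f_{m,b}$ with respect to the coefficients of $c$ are the monomials of degree $b$ in $\Delta$. For $b\geq2$ they are algebraically dependent, so the Hessian vanishes. More is true. If $P$ is a $j$-plane with $j<m$, some nonzero form $g$ vanishes on $\Delta(P)$. For large $b$, take a multiple $c'$ of $g^2$ of degree $b$. The derivative of $f_{m,b}$ in the direction $(0,c')$ is $c'(\Delta)$, which is singular along $P$. So the Hessian matrix kills a constant vector along all of $P$. This is the phenomenon to be controlled in the next section.

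Replacing $\Delta$ by independent variables gives classical forms of Perazzo type (see \cite[Chapter 7]{Russo}). We record their invariants.

\begin{Proposition}\label{perazzo}
Let $m\geq1$, $d\geq2$ and $f=\sum_\mu y_\mu x^\mu$, where $x^\mu$ runs through the monomials of degree $d-1$ in $x_0,\ldots,x_m$. Then $f$ is irreducible, and its dual variety is nondegenerate of dimension $2m$, with $N+1=\binom{d+m-1}{m}+m+1$. The form $f+z^2x_0^{d-2}$, in one more variable, is irreducible with nondegenerate dual of dimension $2m+1$.
\end{Proposition}
\demo
Both forms have degree one in $y$ with coprime coefficients, and their partial derivatives are linearly independent. The Hessian matrix of $f$ has the shape
$$\begin{pmatrix}*&J^t\\ J&0\end{pmatrix},$$
where $J$ is the Jacobian matrix of the monomials. As $J$ has full rank $m+1$ for $x\neq0$, the rank is $2m+2$. For the second form, $J$ clears the mixed entries in $x$ and $z$, and the entry $2x_0^{d-2}$ raises the rank by one. Now apply Segre's formula.
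\qed

\section{The Hessian kernel along a linear space}\label{kernel}

We return to an arbitrary $f$. For a $j$-plane $P$ put
\begin{align*}
K(P)&=\{v\in V\,|\,H(y)v=0\ \text{ for all } y\in P\},\\
K'(P)&=\{v\in K(P)\,|\,S_v(y)=0\ \text{ for all } y\in P\}.
\end{align*}
Both spaces vanish when $d=2$, so we assume $d\geq3$ until Theorem~\ref{kernel_thm}.

Let $(P,x)$ be a general pair and $v\in K(P)$. Then $v\in K_y$ for general $y\in P$, so $v\in K_x$ by continuity. Differentiating $H(y)v=0$ along $P$ shows that $N_v\bar P=0$. Thus $N_v$ lies in
$$\cN_x(\bar P)=\{N\in\cN_x\,|\,N\bar P=0\}.$$

\subsection{Nilpotent operators}

The following lemma uses degeneration to a fixed point of a group action, a device applied to nilpotent spaces in \cite{DKK}.

\begin{Lemma}\label{linalg}
Let $E$ be a nondegenerate quadratic space of dimension $k+2$ and let $\bar x\neq0$ be isotropic. Let $\cN$ be a linear space of nilpotent self-adjoint operators killing $\bar x$. For a general subspace $F\ni\bar x$ of dimension $j+1\leq k+1$, the space $\cN(F)=\{N\in\cN\,|\,NF=0\}$ is zero if $2j>k$, and has dimension at most one if $2j=k$.
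\end{Lemma}
\demo
Choose a basis $e_1=\bar x,e_2,\ldots,e_{k+2}$ with $\langle e_a,e_b\rangle=1$ for $b=a':=k+3-a$, and $0$ otherwise. Identify the self-adjoint operators with ${\rm Sym}^2E$.

The hypotheses on $\cN$ are closed conditions in a Grassmannian, invariant under the diagonal torus of ${\rm SO}(E)$. The same is true, for each $s$, of the condition that $\dim\cN(F)\geq s$ for all $F$. So we may replace $\cN$ by a torus-fixed point in the closure of its orbit. The operators of weight zero are diagonal, so none of them but $0$ lies in $\cN$. The other weight spaces are spanned by single monomials $e_ae_b$. Hence $\cN$ is spanned by monomials.

For each monomial $e_ae_b\in\cN$ draw arrows $a'\to b$ and $b'\to a$. The sum of these monomials is a nilpotent matrix with nonnegative entries, so the resulting directed graph has no cycle. Choose a real function $h$ on the indices that decreases strictly along arrows, and replace $h(a)$ by $h(a)-h(a')$. Then $h(a')=-h(a)$, and $h(a)+h(b)<0$ whenever $e_ae_b\in\cN$.

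Since $\cN$ kills $e_1$, the index $1'$ occurs in no monomial of $\cN$. So we may lower $h(1)$, raising $h(1')$ accordingly, until $h(1)$ is the least value. After a small perturbation $h$ is injective. Renumber the basis so that $h$ is increasing. Then
\begin{equation}\label{triang}
\cN\subset{\rm span}\{e_ae_b\,|\,a+b\leq k+2\}.
\end{equation}

The space $F^\perp$ is general of codimension $j$ in $\bar x^\perp={\rm span}(e_1,\ldots,e_{k+1})$. So it has a basis $g_{j+1},\ldots,g_{k+1}$ with $g_a\in e_a+{\rm span}(e_1,\ldots,e_{a-1})$. An operator $N\in\cN(F)$ lies in ${\rm Sym}^2F^\perp$, say $N=\sum_{a\leq b} c_{ab}g_ag_b$. A nonzero term with $a+b$ maximal contributes $c_{ab}e_ae_b$ to $N$, without cancellation. By (\ref{triang}), every nonzero term has $2j+2\leq a+b\leq k+2$. This leaves no term if $2j>k$, and only $g_{j+1}^2$ if $2j=k$.
\qed

\medskip

Next we let $P$ move. Write $P={\rm span}(p_0,\ldots,p_j)$ with $p=(p_0,\ldots,p_j)\in V^{j+1}$. Over the set of those $p$ that span a general $j$-plane, $K$ and $K'$ are vector bundles. Let $v$ be a local section of $K$, and let $w$ be its derivative when $p_i$ is moved in the direction $u\in V$. Differentiating $H(y)v=0$, where $y=\sum t_ip_i$, gives
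\begin{equation}\label{var1}
H(y)w=-t_i\,S_v(y)u .
\end{equation}
If $v$ is a section of $K'$, then $w\in K(P)$ by (\ref{var1}). Differentiating $S_v(y)=0$ then gives
\begin{equation}\label{var2}
S_w(y)=-t_i\,D^4f(y)(v,u,\cdot,\cdot).
\end{equation}

\begin{Proposition}\label{nonzero}
Let $(P,x)$ be a general pair.
\begin{enumerate}
\item[{\rm(i)}] If $K(P)\neq0$, then $N_v\neq0$ for some $v\in K(P)$. In particular $2j\leq k$.
\item[{\rm(ii)}] If $2j=k$ and $K'(P)\neq0$, then $\cN_x(\bar P)$ is spanned by an operator of rank one.
\end{enumerate}
\end{Proposition}
\demo
Neither $K$ nor $K'$, if nonzero, contains all derivatives of its local sections. Otherwise it would be a constant subspace of $V$, and a nonzero vector $v$ in it would satisfy $Hv\equiv0$, hence $\partial_vf=0$.

(i) By this remark and (\ref{var1}), $S_v$ is not identically zero on $P$ for some $v\in K(P)$. By (R) it is not identically zero on $\hX\cap P$. The condition that $S_v(x)\neq0$ for some $v\in K(P)$ is open on pairs, so it holds for the general pair. Now apply Lemma~\ref{linalg}.

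(ii) In the same way, (\ref{var2}) shows that the cubic form $q=D^4f(x)(v,\cdot,\cdot,\cdot)$ is nonzero for some $v\in K'(P)$. Choose $i$ with $t_i\neq0$ at $x$. By (\ref{var2}), each partial derivative of $q$ has the form $S_w(x)$ with $w\in K(P)$. By Lemma~\ref{linalg} these quadrics span a space of dimension one. So $q$ is the cube of a linear form, and the quadrics have rank one.
\qed

\subsection{The borderline case}

\begin{Proposition}\label{border}
Let $k=2m$ and $j=m$. If $\cN_x(\bar P)$ is spanned by an operator of rank one for the general pair $(P,x)$, then $K(P)=0$ for general $P$.
\end{Proposition}
\demo
Suppose that $K(P)\neq0$. Write the generator of $\cN_x(\bar P)$ as $\gamma^2$, that is, $\bar u\mapsto\langle\gamma,\bar u\rangle\gamma$, where $\gamma=\gamma(P,x)\in\bar P^\perp$. All $N_v$ with $v\in K(P)$ are multiples of $\gamma^2$. By Proposition~\ref{nonzero}, not all of them are zero. We shall prove that $Z$ is a scroll, and then reach a contradiction.

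\medskip

{\sc Claim 1.} For fixed general $x$, the lines $\cc\gamma(P,x)$ fill a dense subset of a subspace $I\subset E$ with $I=I^\perp$ and $\bar x\in I$.

\smallskip

Let $I$ be their span. Since $\cN_x$ consists of nilpotent operators, $\tr(NN')=0$ for $N,N'\in\cN_x$. Applied to $\gamma^2$ and $\gamma'^2$, this gives $\langle\gamma,\gamma'\rangle=0$. So $I$ is isotropic and $\dim I\leq m+1$. Moreover $I\subset\bar x^\perp$, and $I$ meets $\bar P^\perp$, a general subspace of codimension $m$ in $\bar x^\perp$. Hence $\dim I=m+1$, and $\cc\gamma=I\cap\bar P^\perp$ is a general line of $I$. It follows that $I=I^\perp$ and $\bar x\in I$.

\medskip

Let $W(P)\subset V$ be spanned by $K(P)$ and by all first derivatives of local sections of $K$. By (\ref{var1}), the image of $W(P)$ in $E$ is exactly $\cc\gamma$.

\medskip

{\sc Claim 2.} Adding small vectors of $W(P)$ to $p_0,\ldots,p_m$ changes neither $K(P)$ nor $W(P)$. Moreover,
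\begin{equation}\label{cyl}
f(y+w)=f(y)\qquad(y\in P,\ w\in W(P)).
\end{equation}

Let $w\in W(P)$ and $v\in K(P)$. At a general point $x\in\hX\cap P$ we have $\bar w\in\cc\gamma$ and $\langle\gamma,\gamma\rangle=0$, so $S_v(x)w=0$. By (R), $S_v(y)w=0$ on all of $P$. By (\ref{var1}), the differential of the map $\kappa\colon p\mapsto K(P)$ to the Grassmannian therefore vanishes on $W(P)^{m+1}$.

Near a general $p$, the map $\kappa$ is a submersion onto a submanifold. The space $W(P)/K(P)$ is the sum of the images of the tangent vectors to this submanifold, viewed in ${\rm Hom}(K(P),V/K(P))$. So $W(P)$ is constant on the local fiber of $\kappa$. The constant vector fields in $W(P)^{m+1}$ are thus tangent to this fiber, which proves the first assertion.

Pairing (\ref{var1}) with $y$ and using Euler's relation shows that $\partial_wf$ vanishes on $P$ for each $w\in W(P)$. By the first assertion, the same holds on the moved planes. So $\partial_wf$ vanishes on $P+W(P)$, and (\ref{cyl}) follows.

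\medskip

{\sc Claim 3.} Under the identification $\bar x^\perp=T$, the space $I$ is the common zero set of the quadratic forms $\II_\pi$, $\pi\in\Pi$.

\smallskip

Take $p_0=x$ and $\pi\in\ker H(x)$, and move $p_0$ to $x+\epsilon\pi\in\Pi$. Let $v(\epsilon)$ be a section of $K$ along this path, with $v=v(0)$ and $N_v\neq0$. Then $v(\epsilon)\in\ker H(x+\epsilon\pi)\subset\Pi$. Hence $w=v'(0)$ lies in $\Pi\cap W(P)$.

By (\ref{II}) and Lemma~\ref{nilpotent}, the operator $\II_{x+\epsilon\pi}^{-1}\II_{v(\epsilon)}$ on $T/\cc\alpha$ is nilpotent. Differentiating its trace at $\epsilon=0$ gives
\begin{equation}\label{trace}
\tr(\II_x^{-1}\II_w)=\tr(\II_x^{-1}\II_\pi\II_x^{-1}\II_v).
\end{equation}
Choose $y\in P$ with $\partial_yf(x)\neq0$. By (\ref{cyl}), $\partial_yf(x+sw)=\partial_yf(x)\neq0$ for all $s\in\cc$. By Lemma~\ref{nondeg}, the polynomial $\det(\II_x+s\II_w)$ has no root, so it is constant. Thus the left side of (\ref{trace}) vanishes. Since $\II_v$ is a nonzero multiple of $\langle\gamma,\cdot\rangle^2$, the right side is a nonzero multiple of $\II_\pi(\gamma,\gamma)$.

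By Claim 1, $\II_\pi$ therefore vanishes on $I$, and so does $\II_x$. Conversely, a common zero of all the forms is a zero of each $\langle\gamma,\cdot\rangle^2$, so it lies in $I^\perp=I$.

\medskip

In particular, the subspace $I_\alpha=H(x)I$ of $T$ depends only on $\alpha$. These spaces form a vector bundle $\mathcal G\subset Z^\circ\times V^*$ of rank $m+1$ over a dense open subset $Z^\circ\subset\hZ$.

\medskip

{\sc Claim 4.} One has $I_\alpha\subset\hZ$, and these spaces form a family of dimension $m$.

\smallskip

Let $\tilde I\subset V$ be the preimage of $I$. By (\ref{II}) and Claim 3, $D^3f(x)(\pi,u,u')=0$ for $\pi\in\ker H(x)$ and $u,u'\in\tilde I$. So the restriction of the cubic form $D^3f(x)$ to $\tilde I$ descends to $I$. A general $\gamma\in I$ equals $\bar w$ for some $P$ and some $w\in W(P)$. By (\ref{cyl}), $f(x+sw)=0$ for all $s$, so $D^3f(x)(w,w,w)=0$. Hence $D^3f(x)$ vanishes on $\tilde I$.

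For such a $w$, consider the curve $\alpha(s)=\nabla f(x+sw)$ in $\hZ$. By Claim 2, $w$ stays in $W$ when $p_0=x$ is moved to $x+sw$. Hence $\alpha'(s)=H(x+sw)w\in I_{\alpha(s)}$ for small $s$. Also $\alpha''(0)=D^3f(x)(w,w,\cdot)$ annihilates $\tilde I$, so it lies in $H(x)I^\perp=I_\alpha$.

Put $\eta=\alpha'(0)$. Both $(\eta,\alpha''(0))$ and $(0,\alpha''(0))$ are tangent to $\mathcal G$ at $(\alpha,\eta)$, and hence so is $(\eta,0)$. Such points $(\alpha,\eta)$ are dense in $\mathcal G$. So the vector field $(\alpha,\eta)\mapsto(\eta,0)$ is tangent to $\mathcal G$. Its integral curves are $(\alpha+s\eta,\eta)$, whence $I_\alpha\subset\hZ$.

Let $\beta\in I_\alpha\cap Z^\circ$. All second fundamental forms at $\beta$ vanish on the linear space $I_\alpha\subset\hZ$, so $I_\alpha=I_\beta$ by Claim 3. The family thus has dimension $(2m+1)-(m+1)=m$.

\medskip

Let $B$ be a resolution of the closure of this family in the Grassmannian. Let $\cE$ be the pullback to $B$ of the dual tautological bundle. It has rank $m+1$ and is generated by $V$. The map $V\to H^0(B,\cE)$ is injective, because $Z$ is nondegenerate. The variety
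$$\Sigma=\{(b,[y])\in B\times\pp(V)\,|\,y(b)=0\}$$
is irreducible of dimension $n-2$. A general $x\in\hX$ annihilates $I_\alpha\subset T$, so it gives a point $([I_\alpha],[x])\in\Sigma$. By dimension, these points are dense in $\Sigma$.

Take $P$ general and apply Kleiman's transversality theorem \cite{Kleiman}. The section $\delta=p_0\wedge\cdots\wedge p_m$ of $\det\cE$ is nonzero and has a reduced zero divisor $D$. This divisor is the image of $\Sigma\cap(B\times\pp(P))$. The points $[I_\alpha]$ coming from general points $x\in\hX\cap P$ are dense in $D$.

Let $v\in K(P)$. For each such $x$ we have $v\in\ker H(x)\subset\Pi$, so $v$ annihilates $I_\alpha$. Thus $v$, as a section of $\cE$, vanishes on $D$. Let $\delta_i$ be obtained from $\delta$ by replacing $p_i$ with $v$. It vanishes on $D$, so $\delta_i=c_i\delta$ with $c_i\in\cc$. Cramer's rule gives $v=\sum c_ip_i\in P$. But $P\to E$ is injective and $\bar v=0$, so $v=0$. This contradicts $K(P)\neq0$.
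\qed

\begin{Theorem}\label{kernel_thm}
Let $P$ be a general $j$-plane.
\begin{enumerate}
\item[{\rm(i)}] If $2j>k$, then $K(P)=0$.
\item[{\rm(ii)}] If $2j=k$, then $\dim K(P)\leq\binom{d+j-3}{j}$.
\item[{\rm(iii)}] If $k=2$ and $j=1$, then $K(P)=0$.
\end{enumerate}
\end{Theorem}
\demo
We may assume that $d\geq3$ and $K(P)\neq0$. Item (i) is then Proposition~\ref{nonzero} (i).

(ii) Propositions~\ref{nonzero} (ii) and~\ref{border} show that $K'(P)=0$. At a general point of $\hX\cap P$, the forms $S_v(x)$ with $v\in K(P)$ span a space of dimension one. Choose $u\in V$ on which its generator is nonzero at a general point of each component of $\hX\cap P$. If $S_v(y)(u,u)$ vanishes on $P$, then $S_v$ vanishes on $\hX\cap P$, so $v\in K'(P)$ by (R). Thus $v\mapsto S_v(y)(u,u)$ embeds $K(P)$ in the space of forms of degree $d-3$ on $P$.

(iii) Here $\bar P$ and $\bar P^\perp$ are complementary nondegenerate subspaces of dimension two. A nonzero element of $\cN_x(\bar P)$ is a nilpotent operator on $\bar P^\perp$, so it has rank one. Proposition~\ref{border} applies.
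\qed

\subsection{The codegree}

We first refine the argument behind (\ref{segre}), so as to measure its failure.

\begin{Lemma}\label{line}
For a general $1$-plane $P$ one has $d(k+2)\geq2\,(n-\dim K(P))$.
\end{Lemma}
\demo
On the line $\pp(P)$, the kernel of $H\colon V\otimes\cO\to V^*\otimes\cO(d-2)$ is a subbundle $\bigoplus_{i=1}^{n-r}\cO(-a_i)$ with $a_i\geq0$. Exactly $\dim K(P)$ of the $a_i$ are zero. So the quotient bundle $Q$ has rank $r$ and degree $e\geq n-r-\dim K(P)$.

By symmetry, $H$ induces a generically bijective map $Q\to Q^*(d-2)$, whose determinant has degree $r(d-2)-2e$. This map has rank $k+2$ at the $d$ points of $V(f)$ on the line. Hence $r(d-2)-2e\geq d(r-k-2)$, that is, $d(k+2)\geq2(r+e)$.
\qed

\begin{Theorem}\label{main}
Let $Z\subset\pp^N$ be an irreducible nondegenerate variety of dimension $k\geq1$ whose dual is a hypersurface of degree $d$. Put $c=\lceil k/2\rceil$.
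\begin{enumerate}
\item[{\rm(a)}] If $k\leq2$, then $d\geq2(N+1)/(k+2)$.
\item[{\rm(b)}] In every dimension,
$$N+1\leq(k+3)\binom{d+c-2}{c}.$$
\item[{\rm(c)}] For even $k$ and every $d\geq2$, the bound in {\rm(b)} is optimal up to the factor $k+3$.
\item[{\rm(d)}] Let $k=2m$ and $N\geq2k+1$. The least possible codegree, whether taken over all such $Z$ or over the smooth ones, lies between
$$\left(\frac{m!\,(N+1)}{2m+3}\right)^{1/m}-m\qquad\text{and}\qquad m\,\bigl(m!\,(N+1)\bigr)^{1/m}+m+1 .$$
In particular it has order $N^{2/k}$.
\end{enumerate}
\end{Theorem}
\demo
(a) By Theorem~\ref{kernel_thm} (i) and (iii), $K(P)=0$ for a general $1$-plane. Apply Lemma~\ref{line}.

(b) Let $P$ be a general $c$-plane. Choose $u_1,\ldots,u_{k+2}\in V$ mapping to a basis of $E$ at a general point of each component of $\hX\cap P$. Send $v\in V$ to the $k+2$ forms $H(y)(v,u_a)$, which have degree $d-2$ on $P$. If they all vanish, then $H(x)v=0$ on $\hX\cap P$, so $v\in K(P)$ by (R). Therefore
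$$N+1\leq(k+2)\binom{d+c-2}{c}+\dim K(P).$$
By Theorem~\ref{kernel_thm}, the last term is at most $\binom{d+c-3}{c}\leq\binom{d+c-2}{c}$.

(c) The first form in Proposition~\ref{perazzo}, with $m=c$, has $N+1>\binom{d+c-2}{c}$.

(d) The lower bound follows from (b), since $\binom{d+m-2}{m}\leq(d+m)^m/m!$. For the upper bound take $b=\lceil(m!\,(N+1))^{1/m}\rceil$. Then $Z(m,b)$ spans a projective space of dimension at least $N$. As $N\geq2k+1$, a general projection embeds it in $\pp^N$. The dual of the image is a general linear section of $V(f_{m,b})$, hence a hypersurface of degree $mb+1$.
\qed

\medskip

Theorem~\ref{counter} and Theorem~\ref{main} (a) decide the validity of (\ref{segre}), for smooth and for arbitrary varieties, in every dimension except three. Three questions remain.

\begin{Question}
Does {\rm(\ref{segre})} hold for every nondegenerate threefold whose dual is a hypersurface?
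\end{Question}

\begin{Question}
For fixed $k=2m+1\geq3$, the largest possible $N$ has order at least $d^m$, by Proposition~\ref{perazzo}, and at most $d^{m+1}$, by Theorem~\ref{main}. Is $d^m$ the true order?
\end{Question}

\begin{Question}
Is every variety that violates {\rm(\ref{segre})} covered by lines?
\end{Question}

\end{document}
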